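# Exact Concavity of the Finite-Size Entropy within the Generalized Canonical Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex intruder of the microcanonical entropy can be removed by reparametrizing the energy. The available equivalence theorems, however, concern the thermodynamic limit, where the entropy of a short-range system is concave anyway. We treat the finite system. For every finite-range lattice model with integer energies on $N=L^d$ sites, the second difference of the entropy is at most $C/L$, which is the optimal order, and at most $CN^{-2/(d+1)}$ inside a latent-heat interval. An explicit reparametrization then makes the entropy exactly concave, and its generalized canonical ensemble reproduces microcanonical configurations up to a few sites. For the planar Potts model with $q\ge5$ and free boundaries, the maximal curvature has the exact order $N^{-2/3}$. The reparametrization $e^{\lambda E/N}$ succeeds there if and only if $\lambda$ is at least of order $N^{1/3}$, and every smooth extensive reparametrization fails.

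## I. Introduction

A finite system announces a first-order phase transition through a convex intruder of its Boltzmann entropy [1]. The canonical energy distribution then has two peaks, and the states between them are hardly ever visited.

Velazquez and Guzman [2] observed that convexity depends on the coordinate chosen for the energy. They replaced the Gibbs weight by $e^{-\eta\Theta(E)}$, with an extensive reparametrization $\Theta=N\varphi(E/N)$, and argued within a Gaussian approximation that a suitable $\varphi$ restores a single peak. This idea underlies the Monte Carlo methods of ref. [3] and is closely related to the Gaussian ensemble [4].

The general equivalence theorems for such ensembles are due to Costeniuc, Ellis, Touchette and Turkington [5]. They show, for instance, that a quadratic correction suffices when the limiting entropy per particle is $C^2$ with second derivative bounded above. For short-range interactions this limit is already concave [6], so these theorems do not see the intruder. Yoneta and Shimizu [7] consider finite systems, but take the single peak as a hypothesis.

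We will determine how strong a reparametrization must be to remove the intruder exactly, at finite size. Theorem 1 gives an optimal answer for all finite-range models, with no assumption of mixing or smoothness. Theorem 2 derives from it an equivalence of ensembles at the level of whole configurations. Theorem 3 finds the threshold for the Potts model and shows that the extensive reparametrizations of ref. [2] lie below it.

The obstruction is droplet condensation. Its temperature scale $N^{-1/(d+1)}$ was predicted by Biskup, Chayes and Kotecký [8] and by Binder [9], and the transition was proved for the planar Ising model in ref. [8]. Nogawa, Ito and Watanabe [10] observed it numerically in the Potts model and left its finite-size rounding open. The exponent of Theorem 3 is the one suggested by this droplet picture. To our knowledge, the curvature bounds and the resulting thresholds have not been proved before.

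## II. Reparametrizations of a finite system

### A. Basic definitions

Let $\Lambda=\{1,\dots,L\}^d$, with $d\ge2$ and $N=L^d$. Each site carries a spin from a finite set. We consider

$$H=\sum_x h_x,\qquad V=\sum_x v_x ,$$

where the terms are uniformly bounded and depend only on spins within a fixed distance $\rho$ of $x$, measured periodically. The $h_x$ are integer valued. Farther than $\rho$ from the boundary, the terms are translates of two fixed functions; near the boundary they are arbitrary. This includes periodic, free and fixed boundary conditions.

We assume that some change of finitely many bulk spins changes $H$ by exactly one unit. Otherwise the density of states could vanish on alternate integers. Put

$$\Omega(E)=\sum_{\sigma:\,H(\sigma)=E}e^{-V(\sigma)},\qquad S=\ln\Omega .$$

For $V=0$ this is the Boltzmann entropy. A nonzero $V$ allows other quantities to be treated canonically. We write $P_\beta\propto e^{-V-\beta H}$ for the canonical measure and $P_E$ for the microcanonical one. The inverse temperature and the *curvature* are

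$$\beta_N(E)=S(E+1)-S(E),\qquad S''(E)=\beta_N(E)-\beta_N(E-1).$$

A *window* is an interval $I$ of integers within $[\min H+\delta N,\ \max H-\delta N]$, for a fixed $\delta>0$. Positive constants $c,C$ may change from line to line and depend on the model and on fixed parameters such as $\delta$. They never depend on $L$ or $E$, and $L$ is always large.

### B. When is the entropy concave in the new coordinate?

Let $\Theta$ be strictly increasing, with increments $\Delta\Theta(E)=\Theta(E+1)-\Theta(E)$. The generalized canonical ensemble on $I$ has the energy distribution

$$\pi_\eta(E)\propto\Omega(E)\,e^{-\eta\Theta(E)},\qquad E\in I .$$

We measure the strength of $\Theta$ by its *stiffness*

$$\lambda_\Theta(E)=N\ln\frac{\Delta\Theta(E)}{\Delta\Theta(E-1)} .$$

An extensive reparametrization with $\varphi\in C^2$ and $\varphi'>0$ has bounded stiffness. The choice $\Theta=e^{\lambda E/N}$ has constant stiffness $\lambda$. It is the family used in ref. [2], with $\lambda=0.8$.

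Suppose that $I$ is a window of *positive temperatures*, meaning $\beta_N\ge c$ there. We shall see that $\beta_N\le C$ on every window. The entropy is concave in $\Theta$ when $\beta_N/\Delta\Theta$ is nonincreasing, that is, when

$$\lambda_\Theta(E)\ \ge\ N\ln\frac{\beta_N(E)}{\beta_N(E-1)}\tag{1}$$

at all interior points of $I$. Since $\ln[\pi_\eta(E+1)/\pi_\eta(E)]=\beta_N(E)-\eta\Delta\Theta(E)$, condition (1) holds exactly when every $\pi_\eta$ is unimodal. The right side of (1) equals $NS''(E)$ up to a factor bounded above and below. The problem is therefore to find the maximal curvature.

### C. The curvature as a temperature fluctuation

Consider any finite set of weighted configurations with an integer energy. A *thermometer* is a partition of this set into classes $\zeta$ of the following form. Each class is generated by $n=n_\zeta\le N$ binary *switches*. With $j$ switches raised, the energy is $E_\zeta+j$ and the weight is $w_\zeta a^j$, where $a>0$ is a constant. For a small $c_0>0$, define the *reading* $b$ and the event $\mathcal G$ by

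$$b=\ln\frac{a\,\max(n-j,\,c_0N)}{\max(j,\,c_0N)},\qquad \mathcal G=\{\min(j,n-j)\ge2c_0N\}.$$

The reading is bounded. It is a version of the broad-histogram estimator [11] and of the microcanonical temperature observables of ref. [12]. Conditioning on independent local variables is familiar from local limit theorems [13].

Our models always have a thermometer. By assumption, there are two patterns on a fixed cube which agree in a boundary layer of width $2\rho$ and whose energies differ by one. Place at least $cN$ disjoint copies of this cube in the bulk, and call a copy a switch when it shows either pattern. Given all other spins, a copy shows each pattern with probability bounded below. Hence, for any fixed $\beta_0$ and small $c_0$,

$$P_\beta(\mathcal G^c)\le e^{-cN},\qquad|\beta|\le\beta_0 .\tag{2}$$

We use this thermometer unless another is specified. An energy $E$ is *regular* if $\Omega(E')>0$ and $P_{E'}(\mathcal G^c)\le1/N$ for $|E'-E|\le1$.

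**Lemma 1.** *At a regular energy, $\beta_N(E)=\ln\langle e^b\rangle_E+O(1/N)$ and*

$$c\,\mathrm{Var}_E\,b-\frac CN\ \le\ S''(E)\ \le\ C\,\mathrm{Var}_E\,b+\frac CN .\tag{3}$$

*The laws of the class under $P_E$ and $P_{E+1}$ differ in total variation by at most $C\sqrt{\mathrm{Var}_E\,b}+C/N$.*

*Proof.* The weight of a class at energy $E$ is $W_\zeta(E)=w_\zeta a^j\binom nj$, with $j=E-E_\zeta$. If $\min(j,n-j)\ge c_0N$, then

$$W_\zeta(E\pm1)=W_\zeta(E)\,e^{\pm b}\,[1+O(1/N)].\tag{4}$$

The remaining classes lie outside $\mathcal G$ at all three energies, so they carry a fraction at most $1/N$ of each $\Omega(E')$. Summing (4) gives

$$S(E\pm1)-S(E)=\ln\langle e^{\pm b}\rangle_E+O(1/N).$$

Thus $S''(E)=\ln\langle\cosh(b-b')\rangle+O(1/N)$, where $b'$ is an independent copy of $b$. Boundedness of $b$ gives (3). The last assertion follows from (4), since the two laws have ratio $e^b/\langle e^b\rangle_E+O(1/N)$ outside a set of probability $O(1/N)$. ∎

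**Lemma 2.** *Let $\mathcal A$ be a union of classes, $|\beta|\le\beta_0$, and $P_\beta(\mathcal G^c\,|\,\mathcal A)\le e^{-cN}$.*

*(i) If $P_\beta(H=E\,|\,\mathcal A)\ge e^{-A}$ with $\ln N\le A=o(N)$, then*

$$P_E\big(\mathcal G,\ |b-\beta|\le C\sqrt{A/N}\ \big|\ \mathcal A\big)\ge1-1/N .$$

*(ii) If $P_\beta(|H-E|\le w\,|\,\mathcal A)\ge1/2$ with $\sqrt{N\ln N}\le w=o(N)$, then the hypothesis of (i) holds with $A=Cw^2/N$.*

*Proof.* Given the class, $j$ is binomial with parameters $n$ and $\theta=ae^{-\beta}/(1+ae^{-\beta})$. On $\mathcal G$ we have

$$|b-\beta|\le C|j-\theta n|/N .\tag{5}$$

Hoeffding's inequality bounds the probability of $|j-\theta n|\ge\sqrt{2AN}$ by $2e^{-4A}$. Conditioning on $H=E$ multiplies probabilities by at most $e^A$, which proves (i).

In (ii), the events $\mathcal G$, $|H-E|\le w$ and $|j-\theta n|\le2\sqrt N$ hold together with conditional probability at least $1/4$. The corresponding classes satisfy $n\ge4c_0N$ and $|E-E_\zeta-\theta n|\le2w$. By Stirling's formula, each gives $H=E$ with probability at least $cN^{-1/2}e^{-Cw^2/N}$. ∎

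Taking $\mathcal A$ to be the whole space, we obtain a useful rule. At a regular energy, and for $\ln N\le A=o(N)$,

$$P_\beta(H=E)\ge e^{-A}\quad\Longrightarrow\quad S''(E)\le CA/N .\tag{6}$$

## III. Thermodynamical implications

### A. How large can the curvature be?

A model has a latent heat at $\beta_c$ when $\lim N^{-1}\ln Z_\beta$, with $Z_\beta=\sum_\sigma e^{-V-\beta H}$, has distinct one-sided derivatives $-\varepsilon_+<-\varepsilon_-$ there.

**Theorem 1.**

*(a) For every model of subsection II A, $S''(E)\le C/L$ on every window.*

*(b) If the model has a latent heat, then $S''(E)\le CN^{-2/(d+1)}$ for $\varepsilon_-+\delta\le E/N\le\varepsilon_+-\delta$.*

*(c) In every dimension $d\ge2$ there is a model, with $V\ne0$, for which $\max_IS''\ge c/L$ on a window of positive temperatures.*

By (1), the stiffness $\lambda=CN^{1-1/d}$ makes the entropy exactly concave on any window of positive temperatures, and no smaller order works for all models. Part (c) is proved in appendix A. Appendix B extends part (a) to several integrals of motion.

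The proof begins with a finite-size form of the cut-and-paste argument for concavity [6].

**Lemma 3.** *Let $\nu$ be a canonical measure with $|\beta|\le\beta_0$ in a cube of large side $r$. Let $E$ be an integer such that both $H\ge E-Ar^{d-1}$ and $H\le E+Ar^{d-1}$ have probability at least $e^{-Ar^{d-1}}$, with $A$ fixed. Then $\nu(H=E)\ge e^{-Cr^{d-1}}$.*

*Proof.* Draw $\sigma,\sigma'$ independently. Let $\sigma^{(i)}$ equal $\sigma$ on $\{x_1\le i\}$ and $\sigma'$ elsewhere. Exchanging the two parts is a bijection on pairs, and it changes their weight by a factor at most $e^{Cr^{d-1}}$. The law of $\sigma^{(i)}$ is thus at most $e^{Cr^{d-1}}\nu$.

The energy of $\sigma^{(i)}$ changes by $O(r^{d-1})$ from one $i$ to the next. With probability at least $e^{-2Ar^{d-1}}$, some $\sigma^{(i)}$ therefore has energy $E+O(r^{d-1})$. Hence

$$\nu(|H-E|\le Cr^{d-1})\ge e^{-C'r^{d-1}} .$$

By (2), we may intersect this event with $\mathcal G$ and lose at most a factor two. Moving $O(r^{d-1})$ switches then produces the exact energy $E$. By (4), each step changes the weight by a bounded factor. ∎

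*Proof of Theorem 1(a).* The Gibbs entropy of $P_\beta$ is at most $CN$. Comparing with a ground state gives $\beta(\langle H\rangle_\beta-\min H)\le CN$ for $\beta>0$, and likewise with $\max H$ for $\beta<0$. Every $E$ in a window is thus the mean energy for some $|\beta|\le\beta_0$.

Since $H$ is integer valued and $|H-E|\le CN$, both $H\ge E$ and $H\le E$ have probability at least $c/N$. Lemma 3 gives

$$P_\beta(H=E)\ge e^{-CL^{d-1}} .\tag{7}$$

Applied to a slightly larger window, (2) and (7) show that all its energies are regular. Now use (6). ∎

Three consequences will be needed.

1. Lemmas 1 and 2 give $\beta_N(E)=\beta+o(1)$, so $\beta_N$ is bounded.
2. If $V=0$, every window below $\langle H\rangle_0-\delta N$ has positive temperatures. Indeed, $P_0$ is a product measure, so $P_0(H\le E)\le e^{-cN}$. As $P_\beta\le e^{C|\beta|N}P_0$, (7) forces $\beta\ge c$.
3. For any thermometer, (3) gives $\mathrm{Var}_E\,b\le C/L$ at the regular energies of a window. The probability of a union of classes then changes by $o(1)$ when $E$ increases by one.

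The third consequence gives a *crossing principle*. Suppose two disjoint unions of classes have total probability $1-o(1)$ throughout an interval of regular energies, and each has probability $1-o(1)$ at one end. Then both have probability $1/2+o(1)$ at some energy $E_*$.

### B. The role of the latent heat

We prove part (b) by exchanging energy between the switches and a small cube. For a cube $D\subset\Lambda$, let $H_D$ be the sum of the terms involving a spin of $D$. If $D$ has large side $r$, then

$$P_{\beta_c}(H_D=u\mid\text{spins off }D)\ge e^{-Cr^{d-1}}\tag{8}$$

for every integer $u\in[\varepsilon_-r^d,\varepsilon_+r^d]$.

To see this, recall that there are translation-invariant Gibbs states at $\beta_c$ with energies per site $\varepsilon_\pm$ [14]. In the state $\varepsilon_+$, the energy of the cube has mean $\varepsilon_+r^d+O(r^{d-1})$ and range $O(r^d)$. It therefore exceeds $\varepsilon_+r^d-Cr^{d-1}$ with probability at least $cr^{-d}$. The state $\varepsilon_-$ gives the opposite inequality. Changing the boundary condition changes probabilities by at most a factor $e^{Cr^{d-1}}$, so Lemma 3 yields (8).

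Now divide $\Lambda$ into $M^d$ *cells* with sides $r$ or $r+1$, where

$$M=\lceil L^{1/(d+1)}\rceil,\qquad r=\lfloor L/M\rfloor\asymp N^{1/(d+1)} .$$

For small $\delta>0$, let $\mathcal M_\delta$ be the event that some cube of side $r$ has $H_D\le(\varepsilon_+-\delta)r^d$ and some cube of side $r$ has $H_D\ge(\varepsilon_-+\delta)r^d$.

**Lemma 4.** *If $E$ lies in a window and $P_E(\mathcal M_\delta)\ge1-1/N$, then $S''(E)\le CN^{-2/(d+1)}$.*

*Proof.* Sliding a cube by one site changes $H_D$ by $O(r^{d-1})$. On $\mathcal M_\delta$, some cube therefore has an energy $u$ with

$$(\varepsilon_-+\delta/2)r^d\le u\le(\varepsilon_+-\delta/2)r^d .$$

Fix $D$ and $u$, and write $P=P_{\beta_c}$. Let $n'$ and $j'$ count the switches and the raised switches farther than $2\rho$ from $D$. Only $O(r^d)$ switches are omitted. If $\mathcal G$ holds and $|b-\beta_c|\ge Kr^d/N$, with $K$ a large constant, (5) gives $|j'-\theta n'|\ge cKr^d$.

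Let $\mathcal B$ be the event $j'-\theta n'\ge cKr^d$, and put $g=\lfloor\delta r^d/2\rfloor$. The binomial probabilities satisfy

$$\frac{p(j')}{p(j'-1)}=1-\frac{j'-\theta(n'+1)}{j'(1-\theta)} .$$

On $\mathcal B$, this ratio stays below $1-cKr^d/N$ while we lower $g$ switches. It follows that

$$\begin{aligned}P(\mathcal B,\ H-H_D=E-u)&\le e^{-cKr^{2d}/N}\,P(H-H_D=E-u-g)\\&\le e^{-cKr^{2d}/N+Cr^{d-1}}\,P(H=E).\end{aligned}$$

The second line uses (8) with the value $u+g$. A deficiency of raised switches is treated in the same way, with the value $u-g$.

Since $r^{d+1}\asymp N$, the exponent is below $-r^{d-1}$ for large $K$. Summing over the $O(N^2)$ pairs $(D,u)$ shows that $|b-\beta_c|\le Kr^d/N$ with $P_E$-probability $1-O(1/N)$. Now apply (3). ∎

In Theorem 1(b), averaging over the cells produces one cube with energy density at most $E/N+o(1)$ and another with density at least $E/N-o(1)$. Hence $\mathcal M_{\delta/2}$ holds with certainty, and Lemma 4 completes the proof.

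### C. Equivalence of ensembles at finite size

**Theorem 2.** *Let $I$ be a window of positive temperatures and $K_N=\max\{1/N,\max_IS''\}$. Take $\Theta=e^{\lambda E/N}$ with $C_*NK_N\le\lambda\le N$, where $C_*$ is a large constant. For every $E_0\in I$ there is $\eta$ such that $\pi_\eta$ is unimodal, has a mode at $E_0$, and satisfies*

$$\langle|H-E_0|\rangle\le C\sqrt{N/\lambda}.$$

*A configuration $\sigma$ of this ensemble can be coupled to a microcanonical configuration of energy $E_0$ so that, with probability at least $1-C\sqrt{NK_N/\lambda}$, they differ on at most $C|H(\sigma)-E_0|$ sites.*

*Proof.* Put $\kappa=\lambda/N$. For large $C_*$ we have $\ln[\beta_N(E)/\beta_N(E-1)]\le\kappa/2$. Choose $\eta$ by $\eta\Delta\Theta(E_0)=\beta_N(E_0)$. Then

$$\ln\frac{\pi_\eta(E+1)}{\pi_\eta(E)}=\beta_N(E)(1-e^z),\qquad z=\kappa(E-E_0)-\ln\frac{\beta_N(E)}{\beta_N(E_0)} .$$

The number $z$ has the sign of $E-E_0$, and $|z|\ge\kappa|E-E_0|/2$. Beyond a distance $\kappa^{-1/2}$ from $E_0$, the distribution thus decays at least geometrically with ratio $e^{-c\sqrt\kappa}$. This proves the first assertions.

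Given $H=E$, the ensemble is $P_E$. By Lemma 1, the laws of the class at $E$ and $E_0$ differ by at most $C\sqrt{K_N}\,|E-E_0|$. Couple them optimally. When the classes agree, choose the two uniform sets of raised switches so that one contains the other. Averaging over $E$ finishes the proof. ∎

If $N^{1-1/d}\ll\lambda\le N$, the two ensembles therefore agree on all but $o(\sqrt L)$ sites with probability tending to one. This holds for every model and also during phase coexistence, where it covers the shapes of the droplets as well as local averages.

## IV. A paradigmatic example

### A. The Potts model and its disordered phase

Take $d=2$, $V=0$ and $q\ge5$ colours. Let $H=\sum_eh_e$, where $e$ runs over the edges of $\Lambda$ with free boundaries, and $h_e=1$ if its endpoints have different colours and $0$ otherwise. The model has a latent heat at $\beta_c=\ln(1+\sqrt q)$ [15], and $\varepsilon_+$ is the energy per site of the free infinite-volume state [16].

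Put $\varepsilon_\infty=2(1-1/q)$, the energy per site at infinite temperature. For small $\delta$, the interval

$$I=[(\varepsilon_-+\delta)N,\ (\varepsilon_\infty-\delta)N]$$

is a window of positive temperatures containing $\varepsilon_+N$.

**Theorem 3.** *For every $q\ge5$,*

$$cN^{-2/3}\le\max_IS''\le CN^{-2/3}.$$

*Thus the least constant stiffness that makes the entropy concave on $I$ has exact order $N^{1/3}$. Moreover, suppose $\lambda_\Theta\le\lambda$ on $I$, with $1\le\lambda\le cN^{1/3}$. Then there are $\eta>0$ and energies $E_*$, $E_*\pm\ell$ in $I$ such that*

$$\pi_\eta(E_*\pm\ell)\ge e^{cN^{1/3}/\lambda}\,\pi_\eta(E_*).\tag{9}$$

We use the Edwards–Sokal coupling [16], in which each edge with $h_e=0$ is opened independently with probability $1-e^{-\beta}$. Let $\mu_G$ be the joint law of colours and edges on a finite subgraph $G\subset\mathbb Z^2$ with free boundaries. The following facts hold uniformly in $G$ and in $0\le\beta\le\beta_c$.

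- **(F1)** Given some open clusters and their colours, the remaining graph $G'$ has law $\mu_{G'}$.
- **(F2)** The cluster of a given vertex has diameter at least $m$ with probability at most $Ce^{-cm}$. This is the exponential decay in the free critical state [15, Theorem 1.2], combined with monotonicity in $G$ and $\beta$ [16].
- **(F3)** Let $B$ be the union of the balls of radius $m$ around at most four vertices. The laws of their colours under $\mu_G$ and $\mu_{G\cap B}$ differ by at most $Ce^{-cm}$.

For (F3), use the standard monotone coupling which explores the clusters of vertices outside $B$. The two configurations agree on all unexplored clusters, and (F2) bounds the probability of reaching the given vertices.

It follows that covariances decay exponentially, and that $\mathrm{Var}\,H\le CN$ for $0\le\beta\le\beta_c$. From now on $P=\mu_\Lambda$ at $\beta_c$. We have $\langle H\rangle=\varepsilon_+N+O(L)$ and

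$$\frac{\mathrm{Var}\,H}N\to\chi=2\sum_f\mathrm{cov}(e,f),$$

where $\mathrm{cov}(e,f)$ is the covariance of $h_e$ and $h_f$ in the free infinite-volume state. The switches alone contribute a variance at least $cN$, so $\chi>0$.

Write $k=\varepsilon_+N-E$. For a small $\delta_0>0$ we claim that

$$P(H=E)\ge e^{-C_0\sqrt k},\qquad L^{4/3}\le k\le\delta_0N .\tag{10}$$

Choose a square $D$ of area $2k/(\varepsilon_+-\varepsilon_-)+O(L)$. With probability at least $1/2$, we have $H-H_D=\varepsilon_+(N-|D|)+O(L)$. The value then required of $H_D$ is $\frac12(\varepsilon_++\varepsilon_-)|D|+O(L)$, and (8) gives (10).

### B. Droplets and bulk

As in the Wulff construction [17], we separate large objects from small ones at a logarithmic scale. Let $R=\lceil K_0\ln L\rceil$, with $K_0$ large. Distances are in the maximum norm. A cluster is *large* if its diameter is at least $R$, and $X$ is the sum of the diameters of the large clusters.

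Reveal the clusters one at a time. By (F1) and (F2), each of the at most $N$ steps multiplies $\langle e^{cX}\rangle$ by at most $1+L^{-12}$, for small $c$. Together with a union bound, this gives, for every induced subgraph $G$ of $\Lambda$,

$$\mu_G(X\ge s)\le2e^{-cs},\qquad\mu_G(X>0)\le L^{-10}.\tag{11}$$

Let the *record* $\mathcal F$ consist of all clusters that meet the bounding box of a large cluster, together with their colours. Given $\mathcal F$, the remaining graph $G'$ has law $\mu_{G'}$ conditioned to have no large cluster.

Call an edge *inner* if both its ends are recorded, *deep* if the ball of radius $4R$ around it lies in $G'$, and *marginal* otherwise. Recorded vertices lie within $R$ of the bounding boxes. Marginal edges lie in collars of width $6R$ around the boxes or along the boundary of $\Lambda$. Hence there are $O(X^2)$ inner edges and $O(R(L+X))$ marginal edges.

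The *deficit* of a set $W$ of edges is

$$\mathcal D(W)=\sum_{e\in W}(\varepsilon_+/2-h_e).$$

The deficit $Y$ of the inner edges is determined by $\mathcal F$, and $|Y|\le CX^2$.

**Lemma 5.** *Fix $\mathcal F$, a set $W$ of edges, and $|t|\le L^{-1/3}$. Reweight $P(\cdot\,|\,\mathcal F)$ by $e^{t\mathcal D(W)}$. Then every deep edge $e$ satisfies*

$$\langle\varepsilon_+/2-h_e\rangle=t\sum_{f\in W}\mathrm{cov}(e,f)+O(t^2R^4+L^{-5}).$$

*Proof.* Condition further on all clusters that meet the complement of the ball of radius $4R$ around $e$. Those in $G'$ are small, so the unexplored graph $D$ contains the ball of radius $3R$.

The law on $D$ is $\mu_D$, conditioned on $X=0$ and reweighted by the $O(R^2)$ terms of $W$ that touch $D$. By (11), the conditioning changes averages by $O(L^{-10})$. Expanding the weight to first order in $t$ leaves an error $O(t^2R^4)$.

By (F3), the mean of $h_e$ and its covariances with terms within distance $R$ have their infinite-volume values, up to $O(L^{-10})$. Covariances with more distant terms are of this order as well. Averaging over the conditioning proves the lemma. ∎

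### C. The upper bound on the curvature

Let $K$ be a large constant. We distinguish four ranges of energy.

*The range $k\ge\delta_0N$* is covered by Theorem 1(b).

*The range $|k|\le KL^{4/3}$.* Chebyshev's inequality and Lemma 2(ii), with $w=(K+1)L^{4/3}$, give

$$P(H=E)\ge e^{-CL^{2/3}} .\tag{12}$$

Then (6) yields $S''\le CL^{-4/3}$.

*The range $k<-KL^{4/3}$.* Here $E$ is the mean energy for some $\beta\in[0,\beta_c]$, and the variance is $O(N)$. Lemma 2(ii) and (6) give $S''\le C\ln N/N$.

*The range $KL^{4/3}\le k\le\delta_0N$.* We verify the hypothesis of Lemma 4, with cells of side $r\asymp L^{2/3}$. By (10) and (11), there is a constant $C_1$, independent of $K$, such that

$$P_E(X>C_1\sqrt k)\le2e^{-\sqrt k}.$$

Choose a small $\delta_1\le1/(128C_1^2)$. Averaging over cells always gives a square with $H_D\ge(\varepsilon_-+\delta_1)r^2$. Suppose that $H=E$, that $X\le C_1\sqrt k$, and that no square has $H_D\le(\varepsilon_+-\delta_1)r^2$. Assign each edge to the cell of its lower or left end. Every cell then has deficit at most $2\delta_1r^2$.

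Mark the cells within $6R$ of the bounding box of a cluster of diameter at least $r$. There are at most $16X^2/r^2$ of them, so their total deficit is at most $k/4$.

An edge in an unmarked cell that is not deep lies near the boundary of $\Lambda$, or near the box of a large cluster of diameter below $r$. There are at most $C(RL+rX)$ such edges, which is less than $k/4$ for large $K$.

The deficit of all the edges is $k-\varepsilon_+L$. Consequently, the set $W$ of deep edges in unmarked cells has $\mathcal D(W)\ge k/4$. This set is determined by $\mathcal F$. Integrating Lemma 5 gives

$$\ln\langle e^{t\mathcal D(W)}\,|\,\mathcal F\rangle\le Ct^2N+1,\qquad0\le t\le L^{-1/3}.$$

By Markov's inequality, for large $K$,

$$P(\mathcal D(W)\ge k/4)\le C\exp\big[-c\min(k^2/N,\ kL^{-1/3})\big]\le e^{-2C_0\sqrt k}.$$

Dividing by (10) shows that $P_E(\mathcal M_{\delta_1})\ge1-1/N$. Lemma 4 completes the upper bound.

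### D. Condensation produces the maximal curvature

We need a thermometer that leaves the record unchanged. Give each pair of colour and edge configurations the weight equal to the conditional probability of the edges, at $\beta_c$, given the colours. This does not alter $\Omega(E)$.

A switch is now an interior vertex of $\Lambda$, lying in $G'$, with the following properties. Its coordinates are multiples of five and its four edges are closed. Its left neighbour has colour 1, its other neighbours have colour 2, and its own colour is 1 or 3. Changing 1 to 3 raises the energy by one and multiplies the weight by $a=e^{\beta_c}$. Each value of $\mathcal F$ is a union of classes.

Put $k=xL^{4/3}$ with $0\le x\le x_1$, where $x_1>1$ is fixed by requiring

$$\frac{(x_1-1)^2}{2\chi}>C_0\sqrt{x_1}.\tag{13}$$

By (11) and (12), records with $X>C_2L^{2/3}$ have $P_E$-probability at most $e^{-L^{2/3}}$, for large $C_2$. We discard them.

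For any other record, $G'$ contains at least $cN$ disjoint $5\times5$ blocks centred at possible switches. Under $\mu_{G'}$, each block shows either state of its switch with conditional probability bounded below, since closed edges impose no constraint on colours. Conditioning on $X=0$ costs a factor at most two, and shifting $\beta$ by $t=O(L^{-2/3})$ costs $e^{o(N)}$. Hence $P_{\beta_c+t}(\mathcal G^c\,|\,\mathcal F)\le e^{-cN}$ for small $c_0$. In particular, these energies are regular.

Apply Lemma 5 with $W$ the set of all edges. For $t=O(L^{-2/3})$,

$$\langle\varepsilon_+N-H\,|\,\mathcal F\rangle_{\beta_c+t}=Y+\chi tN+O(RL).\tag{14}$$

Integrating (14) from $t$ to $t\pm1/L$ bounds the exponential moments of the deviation. Markov's inequality then shows that $\varepsilon_+N-H$ lies within $w=CRL$ of $Y+\chi tN$ with conditional probability at least $1/2$.

Write $Y=yL^{4/3}$ and choose $t=(x-y)L^{-2/3}/\chi$. Lemma 2 applies with $A=O(R^2)$. Use the identity

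$$P(H=E\,|\,\mathcal F)=\langle e^{t(E-H)}\,|\,\mathcal F\rangle_{\beta_c}\ P_{\beta_c+t}(H=E\,|\,\mathcal F),$$

and evaluate its first factor by integrating (14). Uniformly in $x$ and in the record, we obtain

$$P(H=E\,|\,\mathcal F)=\exp\Big\{-L^{2/3}\Big[\frac{(x-y)^2}{2\chi}+o(1)\Big]\Big\}.\tag{15}$$

Given $\mathcal F$ and $H=E$, with probability $1-o(1)$ the event $\mathcal G$ holds and

$$b=\beta_c+\frac{x-y}{\chi}\,L^{-2/3}+O(R/L).\tag{16}$$

We next show that $y$ must jump. The empty record has probability at least $1/2$, so

$$P(H=E)\ge\exp\{-L^{2/3}[x^2/(2\chi)+o(1)]\}.$$

Since $|Y|\le CX^2$, (11) gives $P(y>\gamma)\le2e^{-c_1\sqrt\gamma\,L^{2/3}}$ for $\gamma>0$. Fix $\gamma<1$ so small that $c_1\sqrt\gamma>2\gamma x_1/\chi$. Three conclusions follow from (15).

- For all $0\le x\le x_1$, we have $P_E(\gamma<y<2\gamma)\to0$, because $(x-y)^2\ge x^2-4\gamma x_1$ there.
- At $x=0$, we have $P_E(y\le\gamma)\to1$.
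- At $x=x_1$, we have $P_E(y\le\gamma)\to0$, by (10) and (13).

The crossing principle gives an energy $E_*$ at which $y\le\gamma$ and $y\ge2\gamma$ both have probability $1/2+o(1)$. By (16), there is $b_*=\beta_c+o(1)$ such that

$$P_{E_*}(\mathcal G,\ b\ge b_*+t_0)\ge\tfrac13,\qquad P_{E_*}(\mathcal G,\ b\le b_*-t_0)\ge\tfrac13,\tag{17}$$

where $t_0=\gamma L^{-2/3}/(4\chi)$. Lemma 1 now yields $S''(E_*)\ge cL^{-4/3}=cN^{-2/3}$.

It remains to prove (9). Iterating (4) on the two sets of classes in (17) gives, for $1\le\ell\le c_0N$,

$$S(E_*\pm\ell)-S(E_*)\ge\pm b_*\ell+t_0\ell-C\ell^2/N-\ln3 .$$

Choose $\eta$ by $\eta\Delta\Theta(E_*)=b_*$. If $\lambda\ell\le N$, the bound on the stiffness gives

$$\eta\,[\Theta(E_*\pm\ell)-\Theta(E_*)]\le\pm b_*\ell+C\lambda\ell^2/N .$$

Subtract, and take $\ell=\lfloor ct_0N/\lambda\rfloor$ with $c$ small. The difference is at least $ct_0^2N/\lambda-\ln3$, and $t_0^2N\asymp N^{1/3}$. This proves (9) and Theorem 3. ∎

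### E. What does this model teach us?

An extensive thermostat does not eliminate the two-peak structure. For every smooth extensive reparametrization, some value of $\eta$ leaves a valley of depth $e^{cN^{1/3}}$ between a supercooled state and a state containing a droplet. The energies compared in (9) are only $O(N^{2/3})$ apart, so there is no conflict with the limit theorems of ref. [5].

The divergence of $N\max S''$ also shows that the single-peak hypothesis of ref. [7] fails for Gaussian ensembles of fixed strength, at a suitable temperature. A stiffness of order $N^{1/3}$ repairs the defect, and Theorem 2 applies as soon as $N^{1/3}\ll\lambda\le N$.

## V. Conclusions

The removal of convexity by reparametrization, proposed in ref. [2], holds exactly for finite short-range systems when the stiffness is allowed to grow with the size. The required orders are collected below.

| Situation | Bound on $S''$ | Sufficient stiffness | Optimality |
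|---|---|---|---|
| Any finite-range model | $N^{-1/d}$ | $N^{1-1/d}$ | attained in appendix A |
| Interior of a latent-heat interval | $N^{-2/(d+1)}$ | $N^{(d-1)/(d+1)}$ | upper bound only |
| Planar Potts model, $q\ge5$ | $N^{-2/3}$ | $N^{1/3}$ | attained for every $q\ge5$ |

By (3), a curvature much larger than $1/N$ is equivalent to anomalous fluctuations of a temperature measured inside the isolated system. It thus has a microcanonical meaning, although a reparametrization can hide it from the energy distribution.

Theorem 3 concerns free boundaries and excludes the ordered end of the coexistence interval, whereas Theorems 1 and 2 cover all the boundary conditions of subsection II A. We make no claim of rapid mixing: a unimodal energy distribution may still conceal barriers between droplet shapes [18].

## Appendix A: A model with curvature of order $1/L$

Each site carries variables $s_x=\pm1$, $\tau_x=\pm1$ and $\xi_x\in\{0,1\}$. Let $V$ be the ferromagnetic Ising energy of $s$, with minus boundary conditions and a fixed large coupling. Put

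$$H=\sum_x\big[\xi_x+\tau_x\mathbf 1(s_x=+1)\big].$$

The $\xi_x$ are the switches. Let $P=P_{\beta=0}$, and let $\vartheta$ be the fraction of plus spins.

For a suitable coupling, $\vartheta$ converges in probability to some $\vartheta_0<1/2$. The Wulff large-deviation theorem [17] gives, for every small fixed $\gamma>0$ and large $L$,

$$P(\vartheta\ge\vartheta_0+\gamma)\le\exp\big(-c_1\gamma^{(d-1)/d}L^{d-1}\big).$$

Reversing all spins shows that $P(\vartheta\ge1/2)\ge e^{-C_3L^{d-1}}$.

Given $\vartheta$, the energy is a sum of independent variables. With $v=1/4+\vartheta$,

$$\ln\langle e^{t(H-N/2)}\,|\,\vartheta\rangle=N[\ln\cosh(t/2)+\vartheta\ln\cosh t]=\tfrac12vNt^2+O(Nt^4).$$

Take $E=N/2+xNL^{-1/2}$ with $x$ bounded, and $t=x/(v\sqrt L)$. Under $P_{-t}(\cdot\,|\,\vartheta)$, the energy has mean $E+O(NL^{-3/2})$ and variance $O(N)$. Lemma 2 applies with $w=NL^{-3/4}$. Writing $f(\vartheta)=1/(2v)$, we obtain

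$$P(H=E\,|\,\vartheta)=e^{-L^{d-1}[x^2f(\vartheta)+o(1)]},\qquad b=-\frac{x}{v\sqrt L}+O(L^{-3/4}),$$

the second relation holding with conditional probability $1-o(1)$. These energies are regular. The function $f$ is decreasing, with $f\le2$ and $|f'|\le8$.

Put $\vartheta_1=(\vartheta_0+1/2)/2$. Choose $x_1$, then a small $\gamma$, and then $0<x_0<x_1$, so that $\vartheta_0+2\gamma<\vartheta_1$ and

$$x_1^2[f(\vartheta_1)-f(1/2)]>C_3,\qquad c_1\gamma^{(d-1)/d}>16\gamma x_1^2,\qquad c_1\gamma^{(d-1)/d}>2x_0^2 .$$

We always have $P(H=E)\ge e^{-L^{d-1}[x^2f(\vartheta_0)+o(1)]}$. The second inequality therefore makes $\vartheta_0+\gamma<\vartheta<\vartheta_0+2\gamma$ negligible under $P_E$ for all $x\in[x_0,x_1]$. The third makes $\vartheta\le\vartheta_0+\gamma$ dominant at $x_0$, and the first makes it negligible at $x_1$.

By the crossing principle, there is an energy at which both sides of the gap have probability $1/2+o(1)$. Their readings differ by at least $c/\sqrt L$, so (3) gives $S''\ge c/L$. Finally, replacing $V$ by $V-H$ raises $\beta_N$ by one and leaves $S''$ unchanged. This places the example at positive temperatures and proves Theorem 1(c).

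## Appendix B: Several integrals of motion

Let $H$ take values in $\mathbb Z^p$, and assume that each unit vector $e_i$ is produced by a finite change of bulk spins. Let $I$ be a lattice box such that the ball of radius $\delta N$ around each of its points lies in the convex hull of the values of $H$. We show that

$$|S(E+e_i+e_l)-S(E+e_i)-S(E+e_l)+S(E)|\le C/L,\qquad E\in I.\tag{18}$$

Since $\ln Z_\beta+\beta\cdot E\ge\delta N|\beta|-CN$, this function has a bounded minimizer $\beta$, at which the mean of $H$ is $E$. The values of probability at least $N^{-p-2}$ carry all but $O(N^{-2})$ of the mass. By Carathéodory's theorem, $E$ is within $O(1)$ of a convex combination of $p+1$ such values.

We splice them two at a time. For two configurations, the differences of the energies of successive layers define $p$ signed measures on $[0,L]$, with piecewise constant densities. The Stromquist–Woodall theorem [19] states that, given $m$ nonatomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $m$ intervals has measure $\alpha$ for each of them. Apply it to the normalized nonzero positive and negative parts, and round the endpoints.

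A bounded number of cuts thus produces any prescribed convex combination of the two energies, up to $O(L^{d-1})$. There are polynomially many choices of cuts and of resulting energies, and the cuts cost a factor $e^{CL^{d-1}}$, as in Lemma 3. After $p$ such steps, switches of $p$ kinds remove the remaining discrepancy. This proves (7) for vector $H$.

Each kind of switch has a reading $b_i$, whose variance is at most $C/L$ by Lemma 2. The computation in Lemma 1 gives

$$S(E+u)-S(E)=\ln\langle e^{u\cdot b}\rangle_E+O(1/N)$$

for $u=e_i$ and $u=e_i+e_l$. The left side of (18) is therefore at most $C|\mathrm{Cov}_E(e^{b_i},e^{b_l})|+C/N\le C/L$.

Summing (18) along lattice paths shows that, for large $C$ and every $E_0\in I$, the distribution proportional to

$$\Omega(E)\exp\big[-\beta_N(E_0)\cdot E-(C/L)\,|E-E_0|^2\big]$$

has its unique maximum on $I$ at $E_0$. Here $\beta_N$ is the vector of first differences of $S$.
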